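# Chaos is the typical outcome of multiplicative weights in two-route congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative weights in a two-route congestion game is known to be Li–Yorke chaotic at large demand. That chaos can be invisible: if the equilibrium split is rational, almost every orbit converges to a cycle. We prove that observable chaos is nevertheless the rule. At demand $a$, all but a fraction $O((\log\log a)^2/\log a)$ of games have a mixing absolutely continuous invariant measure that governs almost every orbit, with positive Lyapunov exponent. The bound is optimal up to one factor $\log\log a$. For a fixed game we find the Diophantine threshold at which chaos starts to hold for a density-one set of demands. In the chaotic games the average social cost tends to twice the optimum, although the price of anarchy is one. The dynamical results also cover nonlinear costs and heterogeneous learners.

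## 1. Introduction

A continuum of agents chooses between two routes with linear costs, using multiplicative weights. The share $x$ on the first route evolves by
$$f_{a,b}(x)=\frac{x}{x+(1-x)e^{a(x-b)}} .$$
Here $b\in(0,1)$ is the equilibrium share and $a$ is the demand times the learning rate.

### Previous results

- Following Palaiopanos, Panageas and Piliouras [13], Chotibut, Falniowski, Misiurewicz and Piliouras [8, 9] proved Li–Yorke chaos and positive topological entropy for $b\ne1/2$ and large $a$. They showed that time averages converge to $b$, and that for $b=1/2$ the average social cost tends to twice the optimum. Topological chaos was later extended to other regularizers [3] and to heterogeneous populations [4].
- Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras [5] proved that for each rational $b$ and all large $a$, almost every orbit converges to one cycle. For these games the chaos of [8] has probability zero.
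- The same authors [6] develop natural invariant measures for this family and present examples with one or several absolutely continuous ones. In [7] they study its periodic windows numerically.

The basic question is what a typical game does from a typical initial state. It is conjectured in [8, §4 of the arXiv version] that for almost every $(a,b)$, almost every orbit is governed by an attracting cycle or by an absolutely continuous measure. To my knowledge, no quantitative lower bound on the set of observably chaotic parameters was known.

General Jakobson-type theorems [10, 11, 16] are local in the parameter. Takahasi [15] obtains asymptotically full measure for circle maps that expand strongly outside a small set. Our maps, in log-odds coordinates, *contract* on all but a fraction $O(\log a/a)$ of their invariant interval.

### Setting

Let $G:\mathbb R\to(0,1)$ be a smooth increasing diffeomorphism such that, for some $K\ge1$,
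$$|G''/G'|\le K\ \text{ on }\mathbb R,\qquad -\operatorname{sgn}(u)\,G''(u)/G'(u)\ge 1/K\ \text{ for }|u|\ge K. \tag{1}$$
We study
$$F(u)=F_{a,b}(u)=u+a\,(b-G(u)).$$
For $G(u)=\sigma(u)=1/(1+e^{-u})$, the substitution $x=\sigma(u)$ turns $F$ into $f_{a,b}$.

More generally, write the cost difference between the routes as $a(\Lambda(x)-b)$, with $\Lambda$ smooth, $\Lambda(0)=0$, $\Lambda(1)=1$ and $\Lambda'>0$ on $[0,1]$. A toll changes only $b$. Let agents of type $z$ have learning rate $\alpha_z$ and log-odds $\xi_z+\alpha_zu$, where $\xi_z$ and $\log\alpha_z$ are bounded. Multiplicative weights preserves this form (cf. [4, 8]), and $u$ evolves by $F$ with
$$G=\Lambda\circ X,\qquad X(u)=\mathbb E_z\,\sigma(\xi_z+\alpha_zu).$$
Condition (1) holds because $X'\to0$ at $\pm\infty$ and $X''/X'$ is a weighted average of $\alpha_z(1-2\sigma(\xi_z+\alpha_zu))$.

**Definition.** $F$ is *fully chaotic* if every orbit enters a compact invariant interval $I$ containing the critical points, and:

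1. Every nondegenerate subinterval of $I$ has an iterate equal to $I$, and all cycles are repelling.
2. $F$ has a unique absolutely continuous invariant probability $\mu$. It is equivalent to Lebesgue measure on $I$, and correlations of Hölder observables decay faster than any power.
3. Lebesgue-almost every $u\in\mathbb R$ has an orbit equidistributed for $\mu$, and $\frac1n\log|(F^n)'(u)|\to\lambda$ for a constant $\lambda>0$.

### Results

**Theorem 1 (fixed demand).** There is $C=C(G)$ such that the following hold for all large $a$.

(a) Outside a set of $b\in(0,1)$ of measure at most $C(\log\log a)^2/\log a$, the map $F_{a,b}$ is fully chaotic and
$$\frac1{Ca\log^2a}\le\lambda\le\frac{C\log^7a}{a},\qquad \int G\,d\mu=b,\qquad\int G(1-G)\,d\mu\le\frac{C\log^6a}{a}. \tag{2}$$

(b) Full chaos fails on a set of $b$ of measure at least $\log\log a/(C\log a)$. There is an attracting cycle on a set of measure at least $1/(C\log a)$.

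Write $\|\cdot\|$ for the distance to $\mathbb Z$, and put
$$\beta(b)=\liminf_{n\to\infty}\ n\|nb\|\,\frac{\log n}{\log\log n}.$$

**Theorem 2 (fixed game).** Let $\mathcal C_b$ be the set of $a$ for which $F_{a,b}$ is fully chaotic.

(a) If $\beta(b)=\infty$, for example if $b$ is a quadratic irrational, then $\mathcal C_b$ has natural density one.

(b) If $\beta(b)=0$, then $\mathcal C_b$ has lower natural density zero.

(c) For almost every $b$, the set $\mathcal C_b$ has logarithmic density one, while the demands with an attracting cycle have upper natural density one.

Natural and logarithmic density refer to the measures $da$ and $da/a$ respectively.

**Corollary 3 (social cost).** For $f_{a,b}$, at the chaotic parameters constructed in Theorems 1 and 2 and from almost every initial state, the ratio of time-average social cost to optimal cost converges to $2-O(\log^8a/a)$. No orbit has a limiting ratio above $2$.

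Theorem 1 proves the conjecture of [8] for a proportion of games tending to one, and shows which of its two alternatives prevails. We do not settle the conjecture inside the exceptional set, and we treat only two routes. Constants are not optimized.

### Method

Modulo $a$, the map is nearly a rotation outside a window of length $O(\log a)$, as observed in [5]. Arithmetic estimates show that, for most parameters, both critical orbits first return deep inside this window, where the expansion is large. We then exclude parameters with later close returns.

Binding to a critical orbit comes from Benedicks and Carleson [2]. Distortion sums and the associated parameter intervals follow Tsujii [16] and Gao and Shen [10]. Our induction runs on the size of the distortion sum instead of on time. This makes it insensitive to the long neutral stretches, and no large-deviation argument is needed.

## 2. Admissible parameters

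Constants $C$ depend only on $G$ and may change from line to line. Throughout, $L$ is a sufficiently large integer and $e^L\le a\le e^{L+1}$. Put
$$H=L^{2000},\quad B=8K\log H,\quad N=\lceil aL^2\rceil,\quad t=ab,\quad h=aG'.$$
Thus $F'=1-h$. Since $h>H$ on $[-K,K]$, condition (1) gives exactly two critical points $c_-<0<c_+$. They are nondegenerate and satisfy $L/C\le|c_\pm|\le CL$.

The *window* is $W=[c_--B/4,\ c_++B/4]$. By (1),
$$h\ge H\ \text{ on }[c_-+B/8,\,c_+-B/8],\qquad h(u)\le H^{-2}e^{-\operatorname{dist}(u,W)/K}\ \text{ off }W. \tag{3}$$
Integrating the tails of $G'$ gives
$$F(u)=u+t-a\mathbf 1_{u>0}+\chi(u),\qquad \chi(u)=a(\mathbf 1_{u>0}-G(u)),\qquad|\chi|\le Ch. \tag{4}$$

Let $\varepsilon=(c_+-c_-)/a$ and $\eta=B/a$, so that $\eta/\varepsilon\le C\log L/L$. Call $(a,b)$ *admissible* if:

- **(A1)** $\|nb\|\ge1/(nL^2)$ for $1\le n\le e^{2L}$.
- **(A2)** For each sign, the first of $\pm b,\pm2b,\dots$ to lie in $[-\eta,\varepsilon+\eta]$ modulo $1$ lies in $[\eta,\varepsilon-\eta]$.

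Under (A1), for $n\le e^{2L}$, any $n$ consecutive points of an orbit of $u\mapsto u+t$ on $\mathbb R/a\mathbb Z$ are
$$\frac{a}{nL^2}\text{-separated}\quad\text{and}\quad\frac{aL^2}{n}\text{-dense}. \tag{5}$$
Separation is immediate. For density, Dirichlet's theorem gives a reduced $p/q$ with $q\le n$ and $|qb-p|<1/n$. Then $q>n/L^2$, and the points $kb$, $0\le k<q$, are within $1/n$ of the grid points $kp/q$. In particular, the first hit in (A2) occurs by time $N$.

**Lemma 4.**

(i) For fixed $a$, the inadmissible $b$ have measure at most $C(\log L)^2/L$.

(ii) Fix $b$ and let $\gamma=\min_{n\le e^{2L}}n\|nb\|$. If $\gamma L/\log L$ is sufficiently large, the inadmissible values of $\log a\in[L,L+1]$ have measure at most $C\log L/(\gamma L)$.

*Proof.* (i) Condition (A1) fails on measure at most $\sum_{n\le e^{2L}} 2/(nL^2)\le C/L$. Assume (A1), and by symmetry consider the plus sign in (A2).

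Let $n\in[2,N]$ be the first hit, and write $nb=j+y$ with $y\in[-\eta,\varepsilon+\eta]$. Then $\gcd(j,n)=1$, since dividing by a common factor would give an earlier hit. Choose $1\le k<n$ with $kj\equiv1\pmod n$. The point $kb\equiv(1+ky)/n$ is not a hit. There are two ways for (A2) to fail.

If $|y|\le\eta$, then $1/n>\varepsilon$. Such $b$ have total measure at most $2\eta/\varepsilon$.

If $|y-\varepsilon|\le\eta$, then $(1+ky)/n>y$, so $n-k<1/y\le2/\varepsilon$. Since $k$ determines $j$, such $b$ have measure at most
$$\sum_{n\le N}\frac{2\eta}n\min(n,2/\varepsilon)\le\frac{C\eta}{\varepsilon}\log(N\varepsilon)\le\frac{C(\log L)^2}L.$$

(ii) Condition (A1) holds. The first kind of failure would give $\gamma<\eta/\varepsilon$, which is excluded. In the second kind, $y=\{nb\}$ is a *record*: $\{kb\}>y$ for $1\le k<n$.

Two such records $y<y'$, at times $n>n'$, satisfy $y'-y\ge\gamma y$. If $n-n'\le1/y$, this follows from the definition of $\gamma$. Otherwise, Dirichlet's theorem gives $q\le1/y$ with $\gamma y\le\|qb\|<y$. Since $y$ is a record, $qb\equiv-\|qb\|$, and then $\{(n'+q)b\}=y'-\|qb\|>y$.

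On $[L,L+1]$ we have $d\log\varepsilon/d\log a=-1+O(1/L)$, because $|dc_\pm/d\log a|\le K$. So at most $C/\gamma$ records come within $\eta$ of $\varepsilon$. Each does so on a set of measure at most $C\log L/L$. ∎

## 3. Flights and distortion

In Sections 3 and 4 the parameter is admissible, so $\min(b,1-b)\ge L^{-2}$. By (4), the fixed point $u_*=G^{-1}(b)$ satisfies $h(u_*)\ge a/(CL^2)$, and hence lies in $(c_-,c_+)$.

Let $I=[F(c_+),F(c_-)]=F([c_-,c_+])$. This interval lies in $(t-a,t)$ and contains the $L^2$-neighbourhood of $W$. For $u\le c_-$ we have $u<F(u)\le F(c_-)$, and symmetrically for $u\ge c_+$. So $I$ is invariant and every orbit enters it. We also view $I$ as an arc of $\mathbb R/a\mathbb Z$.

Write $x_k=F^k(x)$ and $D_k(x)=(F^k)'(x)$. Define
$$\rho=\min(1,|F'|),\qquad w=\frac h{|1-h|}+e^{-2L}.$$
Then $\min(1,h)\le w$, $\;1/\rho\le1+w$, and $w\le3/\rho$.

**Lemma 5 (flights).** Suppose $x\in I$ and $x_0,\dots,x_{n-1}\notin W$. Then $n<N$ and $\sum_{k<n}w(x_k)\le1/H$. For $k\le n$, we have $\frac12\le D_k(x)\le1$, and $x_k$ is within $1/H$ of $x+kt$ modulo $a$.

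*Proof.* We prove the last assertion by induction on $k\le\min(n,N)$. If it holds before time $k$, then $x_0,\dots,x_{k-1}$ are $L^{-5}$-separated by (5). By (3), $\sum_{j<k}h(x_j)\le CL^5H^{-2}$. Now (4) gives the assertion at time $k$.

If $n\ge N$, then (5) puts one of $x_0,\dots,x_{N-1}$ within $2$ of $0$, a contradiction. The other bounds follow from the estimate on $\sum h(x_j)$ and from $Ne^{-2L}\le 1/(2H)$. ∎

In particular, an orbit follows the rotation for as long as the rotation orbit has stayed at distance more than $1$ from $W$.

Let $Z=\{u:\operatorname{dist}(u,W)\le1,\ h(u)\le2000\}$. It consists of one interval $Z_c$ around each critical point $c$. By (1), for $u\in Z_c$ we have $|F(u)-F(c)|\le B/4+C$, and
$$\rho(u)\le\tfrac12\ \Longrightarrow\ |u-c|\le2K\rho(u),\quad|F(u)-F(c)|\le2K\rho(u)^2. \tag{6}$$

**Lemma 6.** For each critical point $c$ there is an integer $T=T(c)\in[a/L^4,N)$ such that every $x\in Z_c$ satisfies $x_1,\dots,x_T\notin W$ and $h(x_{T+1})\ge H$. Any $3N$ consecutive points of an orbit in $I$ include one with $w\ge1$.

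*Proof.* Let $T+1$ be the first time $k\ge1$ at which $c+kt\in[c_--B,c_++B]$ modulo $a$. By (A2), this point lies in $[c_-+B,c_+-B]$. By (A1), $T+1\ge a/(CL^3)$. Since $x_1$ is within $B/3$ of $c+t$ modulo $a$, Lemma 5 and (3) give the first claim.

For the second, an orbit enters $W$ in fewer than $N$ steps. Either $h\ge1$ at the entry point, or the first claim applies. ∎

Define the *distortion sum*
$$A_m(x)=\max_{k<m}|D_k(x)|+\sum_{k<m}|D_k(x)|\,w(x_k).$$
Set $A_0=0$, and $A_m=\infty$ if some $x_k$ with $k<m$ is critical. Then
$$A_{m+n}(x)\le A_m(x)+|D_m(x)|\,A_n(x_m). \tag{7}$$

**Lemma 7.** On the interval $|y-x|\le1/(8KA_m(x))$, the ratios $D_k(y)/D_k(x)$ for $k\le m$ and $w(y_k)/w(x_k)$ for $k<m$ lie in $[\frac12,2]$. The variation of $\log|D_m|$ there is at most $1$.

*Proof.* We have $|F''/F'|\le Kw$ and $|w'/w|\le K(1+w)$. So all these ratios have logarithmic derivative in $y$ at most $KA_m(y)$ in absolute value. While they lie in $[\frac12,2]$, we have $A_m(y)\le4A_m(x)$. Their logarithms therefore vary by at most $\frac12<\log2$ on each side of $x$, and continuity finishes the proof. ∎

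## 4. Growth along the critical orbits

For a critical point $c$, write $v_k=F^{k+1}(c)$, $D_k=D_k(v_0)$, $A_k=A_k(v_0)$ and $w_k=w(v_k)$. The *level* of time $k$ is
$$E_k=\max(A_k,|D_k|),\qquad\text{so that}\qquad E_k\le A_{k+1}\le E_{k+1}.$$
Lemmas 5 and 6 give
$$\tfrac12\le D_k\le1\ \ (k\le T),\qquad A_{T+1}\le3,\qquad|D_{T+1}|\ge H/3.$$

A time $m>T$ is a *violation* if $\rho(v_m)<E_m^{-0.01}$. An admissible parameter is *$X$-good* if neither critical orbit has a violation of level less than $X$. It is *good* if there are no violations. Every admissible parameter is $H/3$-good.

The growth property we shall propagate, for $k>T$, is
$$|D_k|\ge A_{k+1}^{0.95}. \tag{$P_k$}$$

**Lemma 8.** Let $m>T$, and suppose $(P_k)$ holds for $T<k<m$. Then
$$\sum_{k<m}w_k\le CA_m^{0.05},\qquad\sum_{T<k<m}\frac{w_k}{|D_k|}\le CH^{-0.9},\qquad\sum_{T<k<m}\frac1{|D_k|}\le CNH^{-0.9}.$$

*Proof.* Group the indices $T<k<m$ by $Y\le A_{k+1}<2Y$, where $Y$ is a power of two in $[H/6,A_m]$. Each group consists of consecutive indices. In it, $|D_k|\ge Y^{0.95}$ and $\sum|D_k|w_k\le2Y$, so $\sum w_k\le2Y^{0.05}$. By Lemma 6 the group has at most $CNY^{0.05}$ indices. Sum over $Y$, and use $\sum_{k\le T}w_k\le3$. ∎

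The next lemma shows that an orbit more than recovers the derivative it loses near a critical point.

**Lemma 9 (blocks).** Let $x\in Z_c$ and $r=\rho(x)>0$. Suppose the orbit of $c$ satisfies $(P_k)$ whenever $k>T$ and $E_k\le r^{-2}$. Then there is $\ell>T$ such that:

(i) $|D_\ell(x)|\ge L^{100}r^{-1/2}$ and $|D_\ell(x)|\ge r^{-0.9}/C$.

(ii) $A_\ell(x)\le C/r$, and $|D_k(x)|\ge r/C$ for $k\le\ell$.

(iii) $\sum_{0<k<\ell}w(x_k)\le Cr^{-0.1}$.

*Proof.* Note that $r\le|F'(x)|\le2000r$. Put $\kappa=1/(16K^2)$. If $3r^2>\kappa$, take $\ell=T+2$. All claims then follow from Lemmas 5 and 6.

Otherwise, let $n\ge T+1$ be the largest index with $A_n\le\kappa r^{-2}$. It exists: if this bound held at all times, then every $(P_k)$ would hold, and Lemma 8 would give $\sum w_k<\infty$, contradicting Lemma 6.

Property $(P_k)$ holds for $T<k<n$, since $E_k\le A_n$. Moreover,
$$|D_n|\ge\max(\kappa r^{-2},H/3)^{0.95}.$$
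Indeed, if $E_n\le r^{-2}$, this follows from $(P_n)$ and the maximality of $n$. If $E_n>r^{-2}$, then $|D_n|=E_n\ge\max(r^{-2},H/3)$.

Take $\ell=n+1$. By (6), $|x_1-v_0|\le2Kr^2\le1/(8KA_n)$. So Lemma 7 compares the orbits of $x_1$ and $v_0$ for $n$ steps. It gives $|D_\ell(x)|\ge r|D_n|/2$. This proves (i), using $\max(p,q)^{0.95}\ge p^{0.75}q^{0.2}$ for the first bound.

By (7), $A_\ell(x)\le1+3/r+CrA_n\le C/r$. Also $|D_k|\ge\frac12$ for $k\le n$. This proves (ii). Part (iii) follows from the first bound of Lemma 8. ∎

**Lemma 10.** Suppose the parameter is $X$-good. Let $m>T$ have level $E=E_m<2X$, and suppose this critical orbit has no violation before time $m$. If $m$ is a violation, then $|D_m|\ge E^{0.995}$. Otherwise $(P_m)$ holds.

*Proof.* We induct on $\lfloor\log_2E\rfloor$, for both critical points together. Put $r=E^{-0.01}$. Since $r^{-2}\le E/2<X$, the induction hypothesis gives $(P_k)$ at all levels up to $r^{-2}$, on both critical orbits. Also $\rho(v_k)\ge r$ for $k<m$. So Lemma 9 applies to every $v_k\in Z$ with $k<m$.

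Starting at $v_0$, cut the orbit into consecutive segments until time $m$ is reached or passed:

- From a point outside $W$, take the flight up to the next visit to $W$, stopping at time $m$ if that comes first.
- From a point of $W\setminus Z$, take one step.
- From a point of $W\cap Z$, take the block of Lemma 9.

A segment of length $\ell$ starting at $x$ satisfies $A_\ell(x)\le Cr^{-0.1}|D_\ell(x)|$. Flights multiply the absolute derivative by at least $\frac12$, and other segments by at least $1999$. No two flights are adjacent. Hence (7) and a geometric series give
$$A_n\le Cr^{-0.1}|D_n|\quad\text{at every cut time }n\le m.$$

If $m$ is a cut time, then $E\le CE^{0.001}|D_m|$, so $|D_m|\ge E^{0.995}$.

Otherwise $m$ lies strictly inside a block that starts at a cut time $n$. By Lemma 9(iii), $1/\rho(v_m)\le Cr^{-0.1}<1/r$, so $m$ is not a violation. By Lemma 9(ii),
$$E\le A_{m+1}\le C|D_n|/r\le C|D_m|/r^2.$$

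In both cases $|D_m|\ge E^{0.97}$. If $m$ is not a violation, then
$$A_{m+1}\le A_m+|D_m|(1+w_m)\le5E^{1.01}.$$
Since $1.01\cdot0.95<0.97$ and $E\ge H/3$, property $(P_m)$ follows. ∎

## 5. Most admissible parameters are good

Let $\Gamma$ be one of two parameter segments, each of length at least $1$ in its parameter $s$:

- **Case 1:** $a$ is fixed, $0<b<1$, and $s=a^2b/L^4$.
- **Case 2:** $b$ is fixed, and $s=\log a\in[L,L+1]$.

**Proposition 11.** The admissible parameters in $\Gamma$ that are not good have measure at most $|\Gamma|/L$.

*Proof.* **Step 1: parameter derivatives.** Fix one of the critical points $c=c(s)$. Write $h_k=h(v_k)$, and use a dot for $d/ds$. Differentiating the recursion for $v_k$ gives
$$\begin{aligned}
\text{Case 1:}\quad&\dot v_k=D_kS_k,&&S_k=\frac{L^4}a\sum_{j\le k}\frac1{D_j};\\
\text{Case 2:}\quad&\dot v_k=v_k+D_kS_k,&&S_k=-c-\sum_{j<k}\frac{v_jh_j}{D_{j+1}}.
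\end{aligned}$$
In Case 2 we used $\dot v_0=v_0-c$ and $\dot v_{k+1}=F'(v_k)\dot v_k+v_{k+1}-v_k$. In both cases,
$$\frac{d}{ds}\log h_k=\frac{G''}{G'}(v_k)\,D_kS_k+O(1+|v_k|). \tag{8}$$
The exponential decay in (3) also gives, for all $u$,
$$(1+|u|)\frac{h(u)}{|1-h(u)|}\le CL\,w(u). \tag{9}$$

Fix $X\ge H/3$ and put $R=1/(L^7X)$. Let $\mathcal E$ be the set of $X$-good parameters at which the orbit of $c$ has its first violation at a level in $[X,2X)$. Denote the time of that violation by $m(s)$.

**Step 2: control on an interval of radius $R$.** Let $s_0\in\mathcal E$, let $m=m(s_0)$, and let $T$ take its value at $s_0$. We claim that for $s\in\Gamma$ with $|s-s_0|\le R$,
$$\frac{D_k(s)}{D_k(s_0)}\in[\tfrac12,2]\ \ (k\le m),\qquad\frac{w_k(s)}{w_k(s_0)}\in[\tfrac12,2]\ \ (k<m), \tag{10}$$
and
$$|S_k|\le CL^6\ \ (k\le m),\qquad|S_m|\ge\tfrac12. \tag{11}$$

First, (10) implies (11). Lemmas 5, 8 and 10 at $s_0$, together with (10), give at $s$
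$$\sum_{k<T}w_k\le\frac2H,\qquad\sum_{T<k<m}\frac{w_k}{|D_k|}\le CH^{-0.9},\qquad\sum_{T<k\le m}\frac1{|D_k|}\le CNH^{-0.9}.$$
Hence $D_k=1+O(1/H)$ for $k\le T$. Also $|D_{T+1}|\ge H/6$, so $h_T\ge H/6$ and $|v_T|\le CL$.

In Case 1 it follows that $S_k=(1+o(1))L^4T/a$ for $T\le k\le m$, and that $0<S_k\le S_T$ for $k<T$. Since $a/L^4\le T<N$, this gives (11).

In Case 2, by (9), the terms with $j\ne T$ contribute $o(1)$ in total. So $S_k=-c+o(1)$ for $k\le T$, and $S_k=v_T-c+o(1)$ for $T<k\le m$. Since $h(c)=1$, we have $|v_T-c|\ge K^{-1}\log(H/6)$. This gives (11).

Now suppose (10) holds between $s_0$ and $s$. Then $|D_k|\ge\frac14$ for $k\le m$, and $A_m\le8X$. By (8), (9) and (11),
$$\Big|\frac d{ds}\log|D_k|\Big|\le CL^6\sum_{j<k}|D_j|w_j,\qquad\Big|\frac d{ds}\log w_k\Big|\le CL^6|D_k|(1+w_k).$$
For the indices in (10), both bounds are at most $CL^6X$. Over a distance $R$ the logarithms change by at most $C/L<\log2$. The claim follows by continuity.

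**Step 3: one violation time per interval.** Partition $\Gamma$ into intervals $U$ of length in $[R/2,R]$. We claim that $m(s)$ is constant on $\mathcal E\cap U$.

Suppose $s,s'\in\mathcal E\cap U$ and $m=m(s)<m(s')$. Step 2 based at $s'$ gives $A_{m+1}(s)\le8X$. But at $s$, Lemma 10 gives
$$A_{m+1}\ge|D_m|(1+w_m)\ge|D_m|/\rho(v_m)\ge X^{1.005}>8X,$$
a contradiction.

**Step 4: measure.** Suppose $s_0\in\mathcal E\cap U$, and let $m=m(s_0)$. By (6), $v_m(s_0)$ is within $K$ of a critical point. Since $|\dot v_m|\le|v_m|+CL^6X$, the point $v_m$ moves by less than $1$ on $U$. So $K\le|v_m|\le CL$ throughout $U$.

By (1), (8), (10), (11) and Lemma 10,
$$\Big|\frac d{ds}\log h_m\Big|\ge X^{0.995}/C\quad\text{on }U.$$
On $\mathcal E\cap U$ we have $|\log h_m|\le2X^{-0.01}$. Therefore
$$|\mathcal E\cap U|\le CX^{-1.005}\le CL^7X^{-0.005}|U|.$$

An admissible parameter that is not good lies in $\mathcal E$ for some $c$ and some $X=2^jH/3$, $j\ge0$. Summing over $U$, $c$ and $j$ gives $CL^7H^{-0.005}|\Gamma|=CL^{-3}|\Gamma|$. ∎

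## 6. Good parameters are fully chaotic

We use the following theorem for uniqueness and the rate of mixing.

**Theorem (Rivera-Letelier and Shen [14]).** Let $f$ be a topologically exact $C^3$ multimodal map of a compact interval, with non-flat critical points and only hyperbolic repelling periodic points. Suppose $|(f^n)'(v)|\to\infty$ for every critical value $v$. Then $f$ has a unique absolutely continuous invariant probability, and it is super-polynomially mixing.

**Proposition 12.** At a good parameter, $F$ is fully chaotic and satisfies (2).

*Proof.* By Lemma 10, every $(P_k)$ holds. So $|D_k|\to\infty$ by Lemma 8, and Lemma 9 applies to every noncritical point of $Z$.

No critical point is periodic, since a return to it would be a violation. Any periodic orbit can therefore be cut into segments as in Lemma 10. Its derivatives are then unbounded, so it is hyperbolic repelling.

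Put $\delta=1/(2K)$. On an interval of length at most $\delta$, the function $h$ varies by a factor less than $2$. If such an interval meets $W$, then either $h>1000$ throughout it, or it lies in $Z$.

**Step 1: topological exactness.** We first show that every interval $J\subset I$ with $0<|J|\le L^{10}$ has an iterate at least twice as long.

Let $J'$ be its first iterate to meet $W$. Then $|J'|\ge|J|/2$ by Lemma 5. If $h>1000$ on $J'$, one more step suffices. Otherwise $J'$ contains a point of $W$ with $h\le1000$, and hence an interval $J''\subset Z$ of length $\min(\delta,|J'|)$. By (6), some $x\in J''$ has $\rho(x)\ge|J''|/C$. Lemmas 7 and 9 give a subinterval of length at least $|J''|/C$ on which $|D_\ell|\ge L^{100}/2$. Its image is longer than $2|J|$.

So we may assume $|J|\ge L^{10}$. By (5), the points $u_*-kt$, $0\le k<\lfloor a/L^4\rfloor$, are $L^2$-separated and $2L^6$-dense. One of them, $y\equiv u_*-kt$, satisfies $[y-1,y+1]\subset J$. The rotation orbits of $y\pm1$ stay far from $W$ before time $k$. Lemma 5 then gives $F^k(J)\supset[u_*-\frac12,u_*+\frac12]$.

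On this last interval $h\ge a/(CL^2)$. Hence $F^{k+1}(J)\supset[c_-,c_+]$ and $F^{k+2}(J)=I$. The quoted theorem now applies to $F|_I$.

**Step 2: an induced map.** For the quantitative statements we induce to a map with bounded variation, in the spirit of [1]. Partition $I$ into intervals $\omega$ of length in $[\delta/2,\delta]$. Let $\omega'=F^{n(\omega)}(\omega)$ be the first iterate to meet $W$.

If $h>1000$ on $\omega'$, call $\omega$ *strong*. It forms one branch, of depth $0$, with inducing time $\tau=n(\omega)+1$.

Otherwise $\omega'\subset Z$. For $j\ge0$, the part of $\omega'$ where $2^{-j-1}<\rho\le2^{-j}$ consists of at most two intervals, of total length at most $C2^{-j}$. By Lemma 9(ii), we can cut it into at most $C$ pieces such that Lemma 7 applies on each piece, with the block length $\ell$ of one of its points. The preimages of these pieces in $\omega$ are the branches of *depth* $j$, with $\tau=n(\omega)+\ell$.

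Set $\Phi=F^\tau$ and $g=1/|\Phi'|$. By Lemmas 5, 7 and 9, $\log g$ has variation at most $2$ on each branch $\pi$, and
$$\sum_{\pi\subset\omega}\sup_\pi g\le\max\Big(\frac2{999},\ CL^{-100}\sum_{j\ge0}2^{-j/2}\Big)\le\frac1{100}.$$

Let $\mathcal L$ be the transfer operator of $\Phi$. A branch $\pi\subset\omega$ contributes at most
$$\operatorname{Var}_\pi(g\psi)+2\sup_\pi|g\psi|\le\sup_\pi g\cdot\big(\operatorname{Var}_\omega\psi+4\sup_\omega|\psi|\big)$$
to $\operatorname{Var}\mathcal L\psi$. Since $\sup_\omega|\psi|\le\operatorname{Var}_\omega\psi+\frac2\delta\int_\omega|\psi|$, we obtain
$$\operatorname{Var}\mathcal L\psi\le\tfrac1{20}\operatorname{Var}\psi+C\|\psi\|_1.$$

By the Lasota–Yorke compactness argument [12], invariant probability densities exist and all have variation at most $C$. They form a compact convex subset of $L^1$. An extreme point gives an ergodic invariant probability $\nu=\psi\,dx$ with
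$$\sum_\omega\sup_\omega\psi\le C. \tag{12}$$
In particular, the branches of depth $j$ have total $\nu$-measure at most $C2^{-j}$.

On a branch of depth $j$, Lemmas 5–7 and 9(iii) give
$$\frac\tau N+\sum_{k<\tau}\Big(\min(1,h(x_k))+\log\frac1{\rho(x_k)}\Big)\le C2^{0.1j}. \tag{13}$$
Here the point at time $n(\omega)$ contributes at most $j+2$ to the sum, and every other point contributes at most $2w(x_k)$. Thus $\bar\tau=\int\tau\,d\nu\le CN$, and
$$\mu=\bar\tau^{-1}\sum_{k\ge0}F^k_*(\nu|_{\tau>k})$$
is an ergodic absolutely continuous invariant probability for $F$. By (13), $\log|F'|\in L^1(\mu)$, and
$$\lambda=\int\log|F'|\,d\mu=\bar\tau^{-1}\!\int\log|\Phi'|\,d\nu\ge\frac1{CN},\qquad\int\min(1,h)\,d\mu\le\frac C{\bar\tau}. \tag{14}$$

The density $\psi$ is bounded below on some interval, and an iterate of that interval is $I$. Hence $\mu$ is equivalent to Lebesgue measure on $I$. Every orbit enters $I$, and preimages of null sets are null. Birkhoff's theorem now completes the proof of full chaos.

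**Step 3: a lower bound on $\bar\tau$.** Put $n=\lfloor a/L^6\rfloor$. Off the strong intervals, $\tau>a/L^4>n$.

Let $\omega$ be strong and $M=\sup_{\omega'}h$. Then $|\Phi'|\ge M/C$ on $\omega$. By (4), $\Phi(\omega)$ is within $C(M+L)$ of $t$ modulo $a$.

Suppose $y\in\Phi(\omega)$ has $\tau(y)\le n$. By Lemma 5, $y+kt$ is within $2$ of $W$ for some $0\le k<n$. So $(k+1)t$ is within $C(M+L)$ of $0$. The points $0,t,\dots,nt$ are $L^4/2$-separated, so at most $C(M+L)/L^4$ values of $k$ qualify. Each accounts for a set of $y$ of length at most $CL$. Therefore
$$|\{x\in\omega:\tau(\Phi x)\le n\}|\le\frac{C(M+L)}{ML^3}\le\frac C{L^2}.$$
By (12), $\nu\{\tau\le n,\ \tau\circ\Phi\le n\}\le\frac12$. Invariance of $\nu$ gives $\bar\tau\ge n/4$.

Now (14) yields $\int\min(1,h)\,d\mu\le CL^6/a$. The upper bounds in (2) follow from $\log|F'|\le CL\min(1,h)$ and $G(1-G)\le C\min(1,h)$. Integrating $F(u)-u$ gives $\int G\,d\mu=b$. ∎

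## 7. Periodic windows

The next result extends the construction of [5] from rational $b$ to explicit neighbourhoods of rationals.

**Proposition 13.** There is $C_1$ with the following property. Let $1\le p<q$ be coprime, with $a/q\ge C_1L$, and put $\Delta=a|qb-p|+1/L$. If $\Delta\le(\log L)/(4K)$, then $F$ is not fully chaotic. If $\Delta\le1/(4K)$, then $F$ has an attracting cycle.

*Proof.* Put $d=a/q$, $\zeta=a(qb-p)$, and
$$J=[c_+-\Delta,\ c_-+d+\Delta],\qquad J^+=[c_+-2\Delta,\ c_-+d+2\Delta]\subset(0,d).$$
We show that $F^q(J)\subset J$.

Define $m_0=0$ and $m_{k+1}=m_k+p-q\mathbf 1_{m_k\ge0}$. For $0\le k<q$, this sequence takes each value in $\{p-q,\dots,p-1\}$ once, and $m_q=0$. For $u\in J$, write $F^k(u)=z_k+m_kd$. While $z_k\in J^+$, formula (4) gives
$$z_{k+1}=z_k+\chi(z_k+m_kd)+\zeta/q.$$
We track how far $z_k$ lies below $c_+$ and how far it lies above $c_-+d$. Call these the lower and upper excess. For large $C_1$:

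- By (3) and (4), the terms $\chi$ with $m_k\notin\{0,-1\}$ total at most $1/(3L)$ in absolute value.
- When $m_k=0$, the function $z+\chi(z)$ is minimized at $c_+$ and is at least $c_+$. So it erases the lower excess. On $J^+$ we have $0<\chi\le Ce^{2K\Delta}\le L$, and $\chi\le1/(3L)$ for $z\ge d/2$. So it adds at most $1/(3L)$ to the upper excess.
- Symmetrically, when $m_k=-1$, the term $\chi$ erases the upper excess and adds at most $1/(3L)$ to the lower one.

Over $q$ steps, each excess is erased once and otherwise gains at most $|\zeta|+1/L=\Delta$ in total. Thus $z_k$ stays in $J^+$, and $z_q\in J$.

Since $J$ is a neighbourhood of $c_+$ that omits $c_-$, full chaos is impossible. If $\Delta\le1/(4K)$, then $0<h\le e^{2K\Delta}<2$ along all these orbits. So $F^q$ is a contraction of $J$. ∎

## 8. Proofs of the main results

For a given $a$ we take $L=\lfloor\log a\rfloor$.

**Theorem 1.** Part (a) follows from Lemma 4(i), Case 1 of Proposition 11, and Proposition 12.

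For (b), take $\Delta_0=(\log L)/(8K)$ or $\Delta_0=1/(8K)$. Consider the intervals $\{b:|qb-p|\le\Delta_0/a\}$ for reduced $p/q\in(0,1)$ with $q\le Q=a/(C_1L)$. They are disjoint, since $2Q\Delta_0<a$. With $\varphi$ denoting Euler's function, their total length is
$$\frac{2\Delta_0}a\sum_{2\le q\le Q}\frac{\varphi(q)}q\ge\frac{\Delta_0}{CL}.$$
Proposition 13 applies on each of them. ∎

**Theorem 2.** (a) If $\beta(b)=\infty$, the quantity $\gamma$ in Lemma 4(ii) satisfies $\gamma L/\log L\to\infty$. By that lemma and Case 2 of Proposition 11, the proportion of good $a\in[e^L,e^{L+1}]$ tends to one. Apply Proposition 12.

(b) For rational $b$, Proposition 13 applies to all large $a$. For irrational $b$ with $\beta(b)=0$, fix a large $M$. There are infinitely many reduced fractions with
$$q|qb-p|\le M^{-2}\,\frac{\log\log q}{\log q}.$$
For large $q$, Proposition 13 excludes full chaos for every $a\in[2C_1q\log q,\ Mq\log q]$. So the lower density of $\mathcal C_b$ is at most $2C_1/M$. Let $M\to\infty$.

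(c) The good parameters form a Borel set. Let $Y_L(b)$ be the measure of the values $\log a\in[L,L+1)$ that are not good. By Fubini's theorem, Lemma 4(i) and Proposition 11, $\int_0^1Y_L\,db\le C(\log L)^2/L$. Hence $\sum_LL^{-1/2}Y_L(b)<\infty$ for almost every $b$. For such $b$, $\sum_{L\le n}Y_L(b)=O(\sqrt n)$, which gives logarithmic density one.

Since $\sum1/(n\log n\log\log n)$ diverges, Khinchin's theorem gives $\liminf n\|nb\|\log n=0$ for almost every $b$. Repeat the argument of (b) with $q|qb-p|\le M^{-2}/\log q$. It now yields attracting cycles on a set of upper density one. ∎

**Corollary 3.** In the linear game, the ratio of the social cost at share $x$ to the optimum is $(x^2-2bx+b)/(b(1-b))$ [8]. Every interior orbit has time average $b$, because its log-odds stay bounded. Denoting time averages by $\langle\cdot\rangle$, the average ratio is therefore
$$2-\frac{\langle x(1-x)\rangle}{b(1-b)}\le2.$$
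At good parameters $b(1-b)\ge1/(2L^2)$, and (2) gives $\langle x(1-x)\rangle\le CL^6/a$ for almost every orbit. ∎
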